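# Optimal balance constants for episturmian sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Paquin and Vuillon classified the directive sequences of 1-balanced episturmian sequences. We study C-balance for every C. We determine exactly the largest balance constant of an episturmian sequence on d letters whose directive sequence has runs of length at most h. For d ≥ 4 it is ⌈(d−2)(h+4)/2⌉; the best previous upper bound was exponential in d. We deduce from a more general form of this bound that the largest imbalance between episturmian factors of length at most N is asymptotic to log N / log log N. We also refine the Paquin–Vuillon classification to a single letter, and prove that it has no finite-state analogue for any C ≥ 2.

## 1. Introduction

Let A = {1,…,d}, with d ≥ 3. For a finite or infinite word s and a letter a, put

$$B_a(s)=\sup\{\,|p|_a-|q|_a : p,q\text{ factors of }s,\ |p|=|q|\,\},\qquad B(s)=\max_a B_a(s).$$

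The word s is *C-balanced* if B(s) ≤ C.

Let Pal(ε) = ε, and let Pal(wx) be the shortest palindrome with prefix Pal(w)x. For Δ = x₁x₂… ∈ A^ω, let s(Δ) = lim Pal(x₁…xₙ). A sequence is *episturmian*, with *directive sequence* Δ, if it has the same factors as s(Δ). So it suffices to study s(Δ). The sequence is *Arnoux–Rauzy* if every letter occurs infinitely often in Δ. A *run* is a maximal block of equal letters. The run lengths of Δ are called its *weak partial quotients*.

### Previous results

Paquin and Vuillon [PV] proved that the 1-balanced episturmian sequences on at least three letters form three explicit periodic families. They deduced Fraenkel's conjecture for episturmian sequences. A proof of the full conjecture has since been given in a preprint of Tan and Zhang [TZ]. It concerns only C = 1. For larger C, the following is known.

- Cassaigne, Ferenczi and Zamboni [CFZ] constructed ternary Arnoux–Rauzy sequences with B = ∞.
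- Berthé, Cassaigne and Steiner [BCS] proved that B ≤ 2h+1 for ternary Arnoux–Rauzy sequences with weak partial quotients at most h, and that this is optimal for h = 1. They also gave necessary conditions and sufficient conditions for 2-balance, and observed that a complete description seems difficult.
- Delecroix, Hejda and Steiner [DHS] proved that B < ∞, for any d, if every letter occurs in Δ with bounded gaps.
- Bowley [Bo] recently treated weak partial quotients at most h for every d. The bound obtained is B ≤ ⌈(R_d+2)/(d−1)⌉, where R₂ = 0 and R_{n+1} = (h+3)Rₙ + 2h + 13. It has order (h+3)^{d−2}/d.

### New results

For h ≥ 1 put

$$K=\Big\lceil \frac{(d-2)(h+4)}2\Big\rceil,\qquad M(d,h)=\begin{cases}K+1=\lceil h/2\rceil+3 & \text{if } d=3,\ h\ge2,\\ K&\text{otherwise.}\end{cases}$$

**Theorem 1.** Let d ≥ 3, h ≥ 1 and r ≥ 0.

(a) If Δ ∈ A^ω has at most r finite runs of length greater than h, then B(s(Δ)) ≤ M(d,h) + r.

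(b) Some Arnoux–Rauzy sequence on d letters has all weak partial quotients at most h and B = M(d,h).

(c) For r ≥ 1, some Arnoux–Rauzy sequence satisfying the hypothesis of (a) has B ≥ K + r − 1.

Thus M(d,h) is the optimal constant in the theorems of [BCS] and [Bo], for all d and h.

| (d,h) | (3,2) | (3,10) | (4,1) | (4,10) | (10,1) |
|---|---|---|---|---|---|
| previous upper bound | 5 | 21 | 26 | 155 | 36409 |
| exact value | 4 | 8 | 5 | 14 | 20 |

The next result makes no assumption on Δ. Let G_d(N) be the maximum of |p|_a − |q|_a, over all letters a and all pairs of factors p, q of an episturmian sequence on A with |p| = |q| ≤ N.

**Theorem 2.** For each fixed d ≥ 3, G_d(N) ∼ log N / log log N as N → ∞.

The last two results concern classification. The first strengthens the main theorem of [PV] by assuming balance for one letter only. Put L_a = {Δ : B_a(s(Δ)) ≤ 1}. If a does not occur in Δ, then trivially Δ ∈ L_a.

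**Theorem 3.** Suppose a occurs in Δ. Write Δ = UΓ, where U is the shortest prefix containing a. Then Δ ∈ L_a if and only if one of the following holds, where y and z denote letters:

(i) Γ is constant, or contains no letter of U;

(ii) U = yU′, the letter y does not occur in U′, no letter of U′ occurs in Γ, and Γ ∈ L_y;

(iii) U = y^k z U′ with k ≥ 1 and y ≠ z, neither y nor z occurs in U′, and Γ ∈ {y,z}^ω.

This recursion terminates. Case (ii) either deletes an initial a, or passes to a sequence with fewer distinct letters.

The second result gives a precise form to the difficulty noted in [BCS].

**Theorem 4.** Let d ≥ 3 and C ≥ 1. The set {Δ ∈ A^ω : s(Δ) is C-balanced} is ω-regular, that is, recognized by a Büchi automaton, if and only if C = 1.

**Method.** We encode pairs of factors as positions of a game with d chips on ℤ. The move rule is the usual substitution rule for differences of Parikh vectors, used in [CFZ, BCS, An]. The new step is to compare a position with a fixed, widely spaced configuration by means of a convex potential. This is inspired by chip-firing on a line [A+] and the least action principle for sandpiles [FLP].

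## 2. A game that computes the balance constant

Let ψ_x be the morphism with x ↦ x and y ↦ xy for y ≠ x. Put ψ_{x₁…xₙ} = ψ_{x₁}∘…∘ψ_{xₙ}. We use the standard identities [Ju, GJ]

$$\mathrm{Pal}(uw)=\psi_u(\mathrm{Pal}(w))\,\mathrm{Pal}(u),\qquad s(u\Delta)=\psi_u(s(\Delta)). \tag{1}$$

A *position* is a vector v ∈ ℤ^d. We think of chip y as lying on the site v_y. The *pointer* is σ = Σ_y v_y.

A *move with letter x* puts chip x on any site v′_x with |v′_x − σ| ≤ 2, and leaves the other chips fixed. The new pointer σ′ satisfies

$$v'_x-\sigma'=v_x-\sigma. \tag{2}$$

A chip within distance 2 of the pointer may be played without changing the position. We call this an *idle* move.

A *play* of w = x₁…xₙ starts at v = 0 and makes moves with the letters xₙ,…,x₁, in that order. The negative of a play is a play.

Write [p] = (|p|₁,…,|p|_d), and let D(w) be the set of final positions of plays of w.

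**Lemma 5.** The vectors [p] − [q], where p and q are factors of Pal(w) of equal length, are exactly the elements of D(w) with pointer 0.

*Proof.* Let P(w) be the set of vectors [p] with p a prefix of Pal(w). Let T_x be the linear map that replaces coordinate x by the sum of all coordinates, so that [ψ_x(p)] = T_x[p].

The prefixes of Pal(xw) = ψ_x(Pal(w))x are the words ψ_x(p) and ψ_x(p)x, with p a prefix of Pal(w). Hence P(xw) = T_xP(w) + {0,e_x}. By definition, D(xw) = T_xD(w) + {−2,…,2}e_x. Induction gives

$$D(w)=(P(w)-P(w))-(P(w)-P(w)). \tag{3}$$

The set P(w) − P(w) consists of the vectors ±[p] with p a factor of Pal(w). A difference of two such vectors with equal coordinate sums has the form [p] − [q] with |p| = |q|, and conversely. ∎

## 3. Proof of Theorem 1(a)

### The potential

Fix a set Q of d−1 integers, called *posts*, that is symmetric about 0, has maximum K, and has all gaps at least h+4. If (d−2)(h+4) is even, take all gaps equal to h+4. Otherwise d−2 is odd, and we enlarge the middle gap by 1.

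To a position v associate the function E: ℤ → ℤ given by

$$E(\ell)=\sum_y (v_y-\ell)_+-(\sigma-\ell)_+-\sum_{b\in Q}(b-\ell)_+ ,$$

where t₊ = max(t,0). Replacing each t₊ by |t|/2 does not change E, because the linear terms cancel. So negating v reflects E. At v = 0 we have E ≤ 0, by convexity.

If n(ℓ) is the number of chips on ℓ, then

$$E(\ell-1)-2E(\ell)+E(\ell+1)=n(\ell)-\mathbf 1_{\ell=\sigma}-\mathbf 1_{\ell\in Q}. \tag{4}$$

**Lemma 6.** Let a move with letter x change E into E′. Then either E′ ≤ E everywhere, or

$$v_x=\sigma'=\sigma\pm1\quad\text{and}\quad E'=E+\mathbf 1_{\{\sigma'\}}.$$

In the second case we call the move a *firing* at σ′.

*Proof.* We have

$$E'(\ell)-E(\ell)=(v'_x-\ell)_++(\sigma-\ell)_+-(v_x-\ell)_+-(\sigma'-\ell)_+ .$$

By (2), the pairs {v′_x, σ} and {v_x, σ′} have the same sum. If the first pair lies weakly between the members of the second, convexity gives E′ ≤ E. Otherwise the second lies strictly between the members of the first. Since |v′_x − σ| ≤ 2, we then have v_x = σ′ = k and {v′_x, σ} = {k−1, k+1} for some k. The displayed difference is then the indicator of ℓ = k. ∎

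For an integer m ≥ 0, call a position *m-tame* if

- E ≤ m+1 everywhere, and
- the set I = {ℓ : E(ℓ) = m+1} does not contain h+3 consecutive integers.

Any position with E ≤ m+1 is (m+1)-tame. In particular, m-tame implies (m+1)-tame.

**Lemma 7.** In an m-tame position, I is either empty or an interval whose endpoints are σ and a post (possibly equal). It contains no other post and no chip. After any move from this position, E ≤ m+1 still holds.

*Proof.* Let [p,q] be a maximal interval of I. Since q − p ≤ h+1, it contains at most one post.

If p = q, the left side of (4) at p is at most −2. So p = σ ∈ Q and n(p) = 0.

If p < q, the left side of (4) is at most −1 at both endpoints. So one endpoint is σ, the other is a post, and neither carries a chip. At interior sites, (4) gives n = 0.

Every maximal interval therefore contains σ, so there is at most one. Finally, a firing occurs at a site that carries a chip before the move, and hence outside I. ∎

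### Losing tameness requires a long run

We write E_t, σ_t and I_t for the values after t moves of a play.

**Lemma 8.** Let T be the first time at which a play is not m-tame. Then E_T ≤ m+1 and |I_T| = h+3. Moreover, there is a time τ ≤ T − (h+1) such that

- |I_τ| = 2, and
- all moves between times τ and T use the same letter x, and |v_x − σ| = 1 throughout.

*Proof.* By Lemma 7, E_T ≤ m+1. By Lemma 6, for t < T,

$$I_{t+1}\subseteq I_t\cup\{\sigma_{t+1}\}. \tag{5}$$

Thus I_{T−1} has h+2 elements, and the last move is a firing that extends it. Negating the play if necessary, there is a post b with

$$\sigma_{T-1}=b+h+1,\qquad \sigma_T=b+h+2,\qquad I_T=[b,b+h+2].$$

Put J = [b, b+h+3]. The only post in J is b.

Since I₀ is empty, there is a last time τ < T with |I_τ| ≤ 2. By (5), |I_τ| = 2 and T − τ ≥ h+1.

*Step 1: I_t = [b,σ_t] for τ ≤ t ≤ T.* We use downward induction. If I_{t+1} = [b,σ_{t+1}] has at least three elements, then (5) gives b, b+1 ∈ I_t, and Lemma 7 gives I_t = [b,σ_t]. In particular,

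$$\sigma_\tau=b+1,\qquad b+2\le\sigma_t\le b+h+1\quad(\tau<t<T).$$

*Step 2: E_t ≥ m on J for τ ≤ t ≤ T.* At time T, equation (4) at σ_T gives E_T(b+h+3) ≥ m. So the claim holds for t = T. By Step 1, every firing between times τ and T raises a value from m to m+1. A value below m can therefore never increase during this period, and would still be below m at time T. This proves the claim.

*Step 3: for τ ≤ t < T, the interval J contains exactly one chip, and it lies on σ_t + 1.* By Steps 1 and 2, E_t equals m+1 on [b,σ_t] and equals m on the rest of J. Also E_t(b+h+4) ≤ m and σ_t + 2 ∈ J. Equation (4) then gives one chip on σ_t + 1 and none further right in J. By Lemma 7 there is none on [b,σ_t].

*Step 4: for τ ≤ t < T, the move from t to t+1 uses the chip on σ_t + 1.* For t = T−1 this holds because the move is a firing at that site. Let t < T−1.

- If σ_{t+1} ≠ σ_t, then Step 3 shows that the site σ_t + 1 is empty at time t+1. So its chip was moved.
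- If σ_{t+1} = σ_t, then t > τ and the move is idle. The chip played lies within distance 2 of σ_t ∈ [b+2, b+h+1]. So it lies in J, and Step 3 applies.

By (2), the chip played is again one site to the right of the pointer after the move. Hence all these moves use the same chip. ∎

**Proposition 9.** Suppose that a finite word w has at most r runs of length greater than h, not counting its last run. Then B(Pal(w)) ≤ M(d,h) + r.

*Proof.* We first show that every position in a play of w is r-tame. Suppose not. For m = 0,…,r, Lemma 8 gives times τ_m < T_m that bound a block of at least h+1 moves with one letter. Since E ≤ m+1 up to time T_m, we have T₀ < T₁ < … < T_r.

None of these blocks lies in the last run of w. That run is played first, so its letter x satisfies v_x = σ throughout.

Suppose that blocks m and m+1 lie in the same run, with letter x. By (2), v_x − σ is constantly 1 or constantly −1 during the run. The only part of E(ℓ) that varies is (v_x−ℓ)₊ − (σ−ℓ)₊, so E(ℓ) varies by at most 1 during the run. At time τ_m we have E ≤ m outside two sites. At time T_{m+1} we have E = m+2 at h+3 sites. This is impossible.

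So the blocks lie in r+1 different runs of length greater than h, none of them the last. This contradicts the hypothesis.

Now let v be a final position with σ = 0. Since K is the largest post, for every letter a,

$$v_a-K\le\sum_y(v_y-K)_+=E(K)\le r+1 .$$

If E(K) = r+1, then Lemma 7 gives I = [0,K], and so K ≤ h+1. This inequality holds exactly when d = 3 and h ≥ 2. In all cases, therefore, v_a ≤ M(d,h) + r. Lemma 5 completes the proof. ∎

Applying Proposition 9 to the prefixes of Δ proves Theorem 1(a).

## 4. Proof of Theorem 1(b) and (c)

Let S be a multiset of d−1 integers with sum 0, and let c ∈ S. Write (S,c) for any position whose chips occupy S together with one extra copy of c. Its pointer is c. The initial position is ({0,…,0},0).

Let x and y be two chips on c. Both can be played idly. Hence, when we concatenate the two procedures below, we can insert an idle move to keep their runs from merging. In both procedures, c′ is another member of the multiset S, and z ∉ {x,y} is a chip on c′.

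**Travel.** *If |c′ − c| ≤ 2h+4, we can pass from (S,c) to (S,c′) using runs of length at most h.*

As long as only x changes site, we have v_x = σ, and x can move by up to 2 at each step. Move x up to 2 sites towards c′, and play y idly. Then play x h times, ending within distance 2 of c′. Play z idly, and move x to c′.

The first part of this procedure, with letters x y x^h, can also bring the pointer to any site within distance 2h+2 of c.

**Push.** *Let c′ ≥ c, and let S′ be obtained from S by replacing c, c′ with c−1, c′+1. We can pass from (S,c) to (S′,c′+1) using at most 11 runs. All have length 1, except possibly one of length c′ − c − 3.*

1. Move y to c−1. Now σ = c−1 and v_x = σ+1.
2. Repeatedly move x to σ+2, until σ = c′. Each such move increases both v_x and σ by 1. After each of them except the last, insert an idle y if σ ≤ c+1, and otherwise an idle z if σ ≥ c′−2.
3. Move z to c′+1. Now σ = v_x = c′+1.

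The only run that can have length greater than 1 takes σ from c+1 to c′−2. By symmetry, a push can also start at c′ and end at c−1.

### The construction

Start from S = {0,…,0}. As long as two consecutive members of S differ by at most h+3, travel to the smaller one and push them apart. Each such push uses runs of length at most h.

All gaps of S remain at most h+5. Indeed, keep the list in its old order after a push. One successive difference becomes at most h+5, and the adjacent ones decrease by 1. So all successive differences have absolute value at most h+5, and the same is then true after sorting. Since h+5 ≤ 2h+4, we can always travel between consecutive members of S.

The multiset S stays bounded, and each push increases its sum of squares. So the process stops. All gaps are then at least h+4, so max S − min S ≥ (d−2)(h+4). Negating the play if necessary, we have max S ≥ K. We finish in one of three ways.

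*Part (b), when M(d,h) = K.* Some member of S is within (h+5)/2 ≤ 2h+2 of 0. Travel there, and bring the pointer to 0. A chip remains on max S ≥ K.

*Part (b), when d = 3 and h ≥ 2.* The single gap is h+4 or h+5, so S = {−K,K}. Travel to K and begin a push towards −K. Its first move puts a chip on K+1. Stop when the pointer reaches 0. The last run takes the pointer from K−1 to 0, and has length K−1 ≤ h.

*Part (c).* Travel to an extreme member of S. Push the two extreme members apart r−1 times, in alternating directions. Then bring the pointer to 0 with a single run. This uses at most r runs longer than h, and leaves a chip on a site at least K+r−1.

In each case, let w be the reversal of the sequence of letters played. Extend w to Δ by cycling through all d letters forever, starting with a letter different from the last letter of w. Then s(Δ) is Arnoux–Rauzy and has prefix Pal(w). Lemma 5 gives the required lower bound, and part (a) gives equality in (b). ∎

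## 5. Proof of Theorem 2

**Upper bound.** Let w be the longest prefix of Δ with |Pal(w)| < N, and let u be the prefix that is one letter longer.

For each letter y, the word ψ_u(y)Pal(u) = Pal(uy) begins with Pal(u). By induction, so does ψ_u(t)Pal(u) for every finite word t. Hence so does ψ_u(t) for every infinite word t.

Since |Pal(u)| ≥ N, it follows from (1) that each factor of s(Δ) of length at most N lies in one of the words ψ_u(y)Pal(u). All these words occur in

$$\psi_u(\mathrm{Pal}(12\dots d))\,\mathrm{Pal}(u)=\mathrm{Pal}(u\,12\dots d).$$

Write w = x₁…xₙ and ℓ_j = |ψ_{x₁…x_{j−1}}(x_j)|. By (1), |Pal(w)| = Σ ℓ_j. The numbers ℓ_j are constant within a run. They are multiplied by at least k after a run of length k, because ψ_{y^k}(z) = y^k z for z ≠ y. So if w has ρ runs longer than h, then (h+1)^{ρ−1} ≤ N.

The word u12…d has at most ρ+1 runs longer than h. Proposition 9 therefore gives, for every h ≥ 1,

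$$G_d(N)\le M(d,h)+2+\frac{\log N}{\log(h+1)}.$$

Taking h = ⌈log N/(log log N)²⌉ gives G_d(N) ≤ (1+o(1)) log N / log log N.

**Lower bound.** Use three letters. Starting from S = {0,0}, push C times to reach S = {−C,C}. Then bring the pointer to 0 with one run. The resulting word w satisfies B(Pal(w)) ≥ C. It consists of at most C+1 runs of length at most 2C, together with O(C) runs of length 1.

For any u and y we have |Pal(uy)| ≤ 2|Pal(u)|+1, and so |ψ_u(y)| ≤ |Pal(u)|+1. By (1),

$$|\mathrm{Pal}(uy^k)|+1\le(k+1)(|\mathrm{Pal}(u)|+1).$$

Hence |Pal(w)| ≤ exp(C log C + O(C)). Taking C as large as possible subject to this bound being at most N gives G_d(N) ≥ (1−o(1)) log N / log log N. ∎

## 6. Proof of Theorem 3

We use three standard facts [Ju, GJ].

- Episturmian sequences are recurrent.
- Episturmian sequences on at most two letters are 1-balanced.
- If y does not occur in U, then |Pal(Uy)| = 2|Pal(U)| + 1. Otherwise |Pal(Uy)| = 2|Pal(U)| − |Pal(U_y)|, where U_y is the prefix of U preceding the last occurrence of y.

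Consider the sequence of distances between consecutive occurrences of a in s(Δ). We claim that B_a ≤ 1 is equivalent to:

(∗) for every n, any two sums of n consecutive distances differ by at most 1.

Suppose two such sums are g and g′ ≥ g+2. Then some factor of length g+1 contains n+1 letters a, and another contains at most n−1. Conversely, suppose |p| = |q| and |p|_a ≥ |q|_a + 2, and put n = |q|_a + 1. The factor p contains n consecutive distances with sum at most |p|−1. By recurrence, some occurrence of q is enclosed by n consecutive distances with sum at least |q|+1. This proves the claim.

Write U = ua and s(Γ) = t₁t₂…, so that s(Δ) = ψ_U(t₁)ψ_U(t₂)…. Every word ψ_U(y) begins with ψ_u(a) and contains exactly one a, which lies in that prefix. So the j-th distance is

$$|\psi_U(t_j)|=|\mathrm{Pal}(U)|+1-\delta(t_j),$$

where δ(y) = 0 if y does not occur in U, and δ(y) = |Pal(U_y)|+1 otherwise. The function δ is positive and injective on the letters of U.

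If δ is constant on the letters of Γ, then (∗) holds. This is exactly case (i).

Otherwise, (∗) holds if and only if δ takes exactly two values k, k+1 on the letters of Γ, and the unique letter with value k+1 is 1-balanced in s(Γ).

*Case k = 0.* We have δ(y) = 1 exactly when y is the first letter of U and does not occur again in U. This gives (ii).

*Case k ≥ 1.* Here Γ contains just two letters y and z, and |Pal(U_z)| = |Pal(U_y)|+1. By (1), this equality means that U_z = U_y y and |ψ_{U_y}(y)| = 1. The latter says that U_y is a power of y. This gives (iii), where the balance condition on s(Γ) is automatic.

Conversely, these descriptions of δ show that (ii) and (iii) each imply (∗). ∎

**Recovering the theorem of [PV].** Suppose s(Δ) is 1-balanced, with letters 1,…,k numbered in order of first occurrence in Δ, and k ≥ 3.

Apply Theorem 3 to a letter a with 2 ≤ a < k. The tail Γ contains a+1. So it contains none of 2,…,a, and it can contain 1 only if 1 occurs just once in U. Taking a = k now shows that the tail after the first k is k^ω or 1^ω. Hence, after its initial run, the letter 1 forms at most one further run, and in that case the initial run has length 1. Taking a = 1 shows that this further run, if finite, has length 1. So Δ is one of

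$$1^n2\dots(k-1)k^\omega,\qquad 12\dots j\,1\,(j+1)\dots(k-1)k^\omega\ \ (2\le j<k),\qquad 12\dots k\,1^\omega .$$

These are the three families of [PV]. (For j = k−1, the second form gives the same factors as the third.)

Theorem 3 also shows that in an Arnoux–Rauzy sequence on at least three letters, *no* letter is 1-balanced.

## 7. Proof of Theorem 4

By Theorem 3, aΓ ∈ L_a if and only if Γ ∈ L_a. For sequences not beginning with a, the theorem expresses membership in L_a by ω-regular conditions and by sets L_y over smaller alphabets. By induction on the size of the alphabet, each L_a is ω-regular. So is their intersection, which settles C = 1.

For C ≥ 2 we use only words over {1,2,3}. Write T_u for the linear map with [ψ_u(p)] = T_u[p]. The first lemma is due to [CFZ]; we include a short proof.

**Lemma 10.** For all u and C there is a word w with B(Pal(uw)) > C.

*Proof.* Every integer vector (p,−p,t) is the final position of some play. To see this, push |p| times, move the extra chip to t, and rename the letters. This plane contains a nonzero integer vector v such that T_u v has coordinate sum 0. Since T_u is invertible, T_u v ≠ 0. Choose w with (C+1)v ∈ D(w). Then (C+1)T_u v ∈ D(uw), and Lemma 5 applies. ∎

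The next lemma shows that seven further runs can remove any finite imbalance.

**Lemma 11.** For every finite set W of words there is a word

$$u=1^{k_1}\,2\,3^{k_3}\,1\,2^{k_5}\,3\,1^{k_7}$$

such that Pal(uw) is 2-balanced for all w ∈ W.

*Proof.* Put k₂ = k₄ = k₆ = 1. A play of uw plays w first, and then runs 7, 6, …, 1 of u. Let c₈, c₉, c₁₀ be the sites of chips 2, 3, 1 after w has been played. Run i takes its chip from c_{i+3} to a site c_i, while the other two chips have sum R_i = c_{i+1} + c_{i+2}. Therefore

$$k_i(R_i-2)\le c_i-c_{i+3}\le k_i(R_i+2). \tag{6}$$

For even i this says that c_i − c_{i+1} = R_{i+1} + η_i with |η_i| ≤ 2. Since c_i + c_{i+1} = R_{i−1}, we get

$$2c_i=R_{i-1}+R_{i+1}+\eta_i,\qquad 2c_{i+1}=R_{i-1}-R_{i+1}-\eta_i\qquad(i=2,4,6). \tag{7}$$

Choose k₇, k₅, k₃, k₁ in that order. When k_i is to be chosen, there is a bound H_i for |R_i| and |c_{i+3}| that is valid for all w ∈ W and all plays. Take k_i > 2H_i + 2.

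Suppose the final position (c₁,c₂,c₃) has pointer 0, so that c₁ = −R₁. Then |c₁ − c₄| < k₁, and (6) forces |R₁| ≤ 2. For i = 3, 5, 7 in turn, (7) gives |c_i| ≤ H_i + 2. So |c_i − c_{i+3}| < k_i, and (6) forces |R_i| ≤ 2.

Thus |c₁| ≤ 2, and (7) gives |c_i| ≤ 3 for 2 ≤ i ≤ 7. By symmetry, it remains to exclude c₂ = 3 and c₃ = 3. In either case (7) gives R₁ = 2, and then (6) gives c₄ ≤ c₁ = −2.

- If c₂ = 3, then R₃ = 2. So 2c₄ = R₃ + R₅ + η₄ ≥ −2, a contradiction.
- If c₃ = 3, then R₃ = −2. So c₆ ≥ c₃ = 3 by (6), and R₅ = 2 by (7). Again 2c₄ ≥ −2, a contradiction.

Lemma 5 completes the proof. ∎

**Lemma 12.** Let w end with 23, and put n = |Pal(w)|+1. Then B(s(uw1^ω)) = B(Pal(uw1ⁿ)) for every u.

*Proof.* The word ψ_w(1) contains all three letters, because ψ₂₃(1) = 2321. Hence

$$\Lambda:=|\psi_{uw}(1)|\ \ge\ \sum_{y=1}^3|\psi_u(y)|=2|\mathrm{Pal}(u)|+3,$$

where the equality follows from (1) by induction on |u|. By (1) again, |Pal(uw)| ≤ nΛ.

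The elements of D(uw1^k) are the vectors t·T_{uw}e₁ + z, with t an integer, |t| ≤ 2k and z ∈ D(uw). If such a vector has coordinate sum 0, then (3) gives |t|Λ ≤ 2|Pal(uw)|. So |t| ≤ 2n, and the vector belongs to D(uw1ⁿ). Now apply Lemma 5. ∎

Let C ≥ 2, and suppose that X = {Δ : B(s(Δ)) ≤ C} is recognized by a Büchi automaton. The set u⁻¹X = {Γ : uΓ ∈ X} depends only on the set of states reachable by reading u. So there are finitely many such sets with u ∈ {1,2,3}*, say u₁⁻¹X, …, u_m⁻¹X.

By Lemma 10, choose w_j with B(Pal(u_j w_j)) > C, and extend w_j so that it ends with 23. Then w_j1^ω ∉ u_j⁻¹X.

By Lemmas 11 and 12, there is a single u such that s(uw_j1^ω) is 2-balanced for every j. Then u⁻¹X contains every w_j1^ω, so it differs from every u_j⁻¹X. This contradiction proves Theorem 4. ∎

## References

[A+] R. Anderson, L. Lovász, P. Shor, J. Spencer, É. Tardos, S. Winograd, Disks, balls, and walls: analysis of a combinatorial game, *Amer. Math. Monthly* 96 (1989), 481–493.

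[An] M. Andrieu, A Rauzy fractal unbounded in all directions of the plane, *C. R. Math.* 359 (2021), 399–407.

[BCS] V. Berthé, J. Cassaigne, W. Steiner, Balance properties of Arnoux–Rauzy words, *Internat. J. Algebra Comput.* 23 (2013), 689–703; arXiv:1212.5106.

[Bo] H. Bowley, Uniform factor-balancedness in Arnoux–Rauzy words, arXiv:2609.33919 (2026).

[CFZ] J. Cassaigne, S. Ferenczi, L. Q. Zamboni, Imbalances in Arnoux–Rauzy sequences, *Ann. Inst. Fourier* 50 (2000), 1265–1276.

[DHS] V. Delecroix, T. Hejda, W. Steiner, Balancedness of Arnoux–Rauzy and Brun words, *WORDS 2013*, 119–131; arXiv:1308.6694.

[FLP] A. Fey, L. Levine, Y. Peres, Growth rates and explosions in sandpiles, *J. Stat. Phys.* 138 (2010), 143–159.

[GJ] A. Glen, J. Justin, Episturmian words: a survey, *RAIRO Theor. Inform. Appl.* 43 (2009), 403–442.

[Ju] J. Justin, Episturmian morphisms and a Galois theorem on continued fractions, *RAIRO Theor. Inform. Appl.* 39 (2005), 207–215.

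[PV] G. Paquin, L. Vuillon, A characterization of balanced episturmian sequences, *Electron. J. Combin.* 14 (2007), R33; arXiv:math/0611576.

[TZ] H. Tan, Y. Zhang, A proof of Fraenkel's conjecture, arXiv:2609.01570 (2026).
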